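\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sep}{\mathcal S}
\newcommand{\muBr}{\mu^{\mathrm{Br}}}
\newcommand{\exc}{\mathfrak e}

\begin{document}
\title{Growing uniform separable permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an explicit Markov chain that inserts one point at a time, is uniform on separable permutations at every size, and converges almost surely to the Brownian separable permuton. After a change in $O(\log^2 n)$ of its first $n$ steps, its Doob--Martin topology is the pattern frequency topology. This answers a question of Gr\"ubel. We also show that uniform separable permutations can be grown by inflations alone, but that no sequence of inflations converges to a typical Brownian separable permuton. Lastly, we extend the almost sure construction to all substitution-closed classes of the standard Brownian regime, where each step may also delete a number of points with bounded mean.
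\end{abstract}
\maketitle

\section{Introduction}

\subsection{Our model}
A permutation is \emph{separable} if it can be built from the permutation $1$ by direct sums $\oplus$ and skew sums $\ominus$. Let $\Sep_n$ be the set of separable permutations of size $n$. We say that a permutation of size $n+1$ is obtained from $\sigma$, of size $n$, by an \emph{insertion} if it contains $\sigma$ as a pattern. An \emph{inflation} is an insertion that replaces one point by two points which are adjacent both in position and in value.

A separable permutation $\beta$ of size $n\ge2$ has a unique expression
\begin{equation}\label{eq:dec}
\beta=\big(\cdots((1\,\varepsilon_1\,\beta_1)\,\varepsilon_2\,\beta_2)\cdots\big)\,\varepsilon_k\,\beta_k,
\end{equation}
where the $\beta_i$ are separable and the signs $\varepsilon_i\in\{\oplus,\ominus\}$ alternate. We grow $\beta$ as follows.
\begin{enumerate}
\item With probability $1/(2n)$, we replace $\beta$ by $1\oplus\beta$ or $1\ominus\beta$, according to a fair coin.
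\item Otherwise, we either grow one of the $\beta_i$ by the same procedure, or add a term of size one at an end of the list $(\beta_1,\dots,\beta_k)$.
\end{enumerate}
The permutation $1$ grows into $12$ or $21$ with equal probabilities. The probabilities in (2) are explicit rational expressions in Schr\"oder numbers, given in Section~\ref{ssec:rules}. Starting from $\sigma_1=1$ and iterating, we get a Markov chain $(\sigma_n)_{n\ge1}$.

\subsection{The limiting permuton}
Uniform separable permutations converge in distribution to the Brownian separable permuton $\muBr_{1/2}$ \cite{BBFGP}. Our first result realizes this convergence along a single growing permutation. The distance $d$ on permutons is defined in \eqref{eq:d}.

\begin{theo}\label{thm:main}
For every $n\ge1$, the permutation $\sigma_n$ is uniform in $\Sep_n$, and $\sigma_{n+1}$ is obtained from $\sigma_n$ by an insertion. Moreover, $\sigma_n$ converges a.s.\ to a permuton $\mu$ distributed as $\muBr_{1/2}$, and
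\begin{equation}\label{eq:rate}
\E\, d(\sigma_n,\mu)=O\big(n^{-1/2}\log (n+1)\big).
\end{equation}
\end{theo}

The Markovian sampling of uniform separable permutations is left open by F\'eray and Rivera-Lopez \cite{FRL}, who name it as a motivation for their recursive model. That model inflates a uniform point at each step. It converges a.s., but its marginals are not uniform, and the law of its limit is singular with respect to that of $\muBr_{1/2}$.

Theorem~\ref{thm:main} is an analogue of R\'emy's algorithm for binary trees \cite{Remy}. R\'emy's trees with independent signs do give permutations converging to $\muBr_{1/2}$. However, each permutation is then weighted by the number of binary trees encoding it, so the marginals are again not uniform.

A chain of insertions visits an antichain at most once, which gives the following.

\begin{coro}
If no element of a set $\mathcal A$ of separable permutations is a pattern of another, then $\sum_{\sigma\in\mathcal A}1/|\Sep_{|\sigma|}|\le1$. Also, every statistic that is nondecreasing for pattern containment is stochastically nondecreasing in $n$ under the uniform law on $\Sep_n$.
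\end{coro}

\subsection{Further results on separable permutations}
\subsubsection{The Doob--Martin topology}
Let $(X_n)$ be a Markov chain with $X_n$ uniform in $\Sep_n$. A sequence $(y_r)$ of separable permutations with $|y_r|\to\infty$ converges in the \emph{Doob--Martin topology} if $\P(X_m=x\mid X_{|y_r|}=y_r)$ converges for all $m$ and $x$. It converges in the \emph{pattern frequency topology} if it converges to a permuton. Gr\"ubel \cite[Section 5.4]{Gru} asked for a chain with uniform marginals for which these two topologies agree. This is a condition on all deterministic sequences, however atypical, so it does not follow from a.s.\ convergence. We show that a few changes to our chain are enough.

\begin{theo}\label{thm:martin}
Let $\mathcal N=\{n_1<n_2<\cdots\}$ satisfy $n_{i+1}/n_i\to1$ and $\sum_i n_i^{-1/2}\log n_i<\infty$. There is a Markov chain $(X_n)_{n\ge1}$ such that
\begin{enumerate}[label=(\roman*)]
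\item $X_n$ is uniform in $\Sep_n$ for every $n$;
\item $X_{n+1}$ is obtained from $X_n$ by an insertion for every $n\notin\mathcal N$;
\item its Doob--Martin topology is the pattern frequency topology.
\end{enumerate}
\end{theo}

The set $\mathcal N=\{\lceil e^{\sqrt i}\rceil:i\ge1\}$ is allowed, and has $O(\log^2n)$ elements below $n$. Gr\"ubel's question asks only for (i) and (iii). We do not know whether one can take $\mathcal N=\emptyset$. For binary trees, the Doob--Martin boundary of R\'emy's chain was determined in \cite{EGW}.

\subsubsection{Inflations}
An \emph{inflation sequence} starts from the permutation $1$ and makes one inflation at each step. We write $\muBr_p$ for the biased Brownian separable permuton.

\begin{theo}\label{thm:inflation}
\begin{enumerate}[label=(\roman*)]
\item There is a Markov inflation sequence whose $n$-th term is uniform in $\Sep_n$ for every $n$.
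\item Fix $p\in(0,1)$. Almost surely, $\muBr_p$ is not the limit of any inflation sequence.
\end{enumerate}
\end{theo}

Consider the three requirements of using only inflations, having uniform marginals, and converging a.s. Any two can be met, by \cite{FRL} and Theorems~\ref{thm:main} and \ref{thm:inflation}(i). By Theorem~\ref{thm:inflation}(ii), all three cannot. This gives one explanation for the difference between recursive and uniform limits observed in \cite{FRL}. Under inflations, a macroscopic split has finitely many splits above it, whatever the rule for choosing the points. In the Brownian permuton it has infinitely many.

\begin{rema}
Growth with exact marginals by the addition of leaves goes back to Luczak and Winkler \cite{LW}. Lemma~\ref{lem:split} is a version of their flow argument with an added source. Fleurat \cite{Fle} extended their result to conditioned Galton--Watson trees with log-concave offspring law, and Theorem~\ref{thm:inflation}(i) can also be deduced from his theorem through the encoding of Section~\ref{ssec:trees}. Such growth fails for some offspring laws \cite{Jan}. For binary trees, leaf growth concentrates on a small set of leaves \cite{CCS}. The main new step here is to combine it with R\'emy's move, at a rate that spreads the growth uniformly while keeping the marginals exact.
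\end{rema}

\subsection{Analog results for substitution-closed classes}
Let $\mathcal C$ be a substitution-closed class containing $12$ and $21$. Let $S(u)$ be the generating series of its simple permutations (of size at least $4$), with radius of convergence $R$. The \emph{standard regime} of \cite{BBFGMP} is defined by
\begin{equation}\label{eq:H1}
R>0\qquad\text{and}\qquad \lim_{u\uparrow R}S'(u)>\frac2{(1+R)^2}-1.
\end{equation}
It contains all such classes with finitely many simple permutations, and many others, such as the substitution closure of the $321$-avoiding permutations. Under \eqref{eq:H1}, uniform permutations of $\mathcal C$ converge in distribution to $\muBr_p$ for some $p=p(\mathcal C)$ \cite[Theorem 1.10]{BBFGMP}.

\begin{theo}\label{thm:classes}
Assume \eqref{eq:H1}. There is a Markov chain $(\sigma_n)$ with $\sigma_n$ uniform among the permutations of size $n$ in $\mathcal C$, which converges a.s.\ to a permuton distributed as $\muBr_p$ and satisfies \eqref{eq:rate}. Its $n$-th step deletes $D_n$ points and inserts $D_n+1$ points, where $\sup_n\E D_n<\infty$.
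\end{theo}

\subsection{Outline of the paper}
Section~\ref{sec:background} sets up the tree encoding and recalls known facts. Section~\ref{sec:construction} defines the chain and proves Theorem~\ref{thm:main}. Theorems~\ref{thm:martin} and \ref{thm:inflation} are proved in Section~\ref{sec:further}, and Theorem~\ref{thm:classes} in Section~\ref{sec:classes}.

\section{Background}\label{sec:background}
The letters $c$ and $C$ denote positive constants that may change from line to line. We write $f\asymp g$ for $cg\le f\le Cg$.

\subsection{Patterns and permutons}
For $|\pi|=k\le n=|\sigma|$, let $t(\pi,\sigma)$ be the proportion of $k$-subsets of $\sigma$ that form the pattern $\pi$. For a permuton $\mu$, let $\dens(\pi,\mu)$ be the probability that $k$ independent points of law $\mu$ form $\pi$. The permuton $\mu_\sigma$ of $\sigma$ satisfies $|t(\pi,\sigma)-\dens(\pi,\mu_\sigma)|\le k^2/n$. By \cite{HKMRS}, a sequence of permutations with sizes tending to infinity converges to a permuton if and only if all $t(\pi,\cdot)$ converge, and the compact space of permutons is metrized by
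\begin{equation}\label{eq:d}
d(\mu,\nu)=\sum_{k\ge1}\frac1{2^kk!}\sum_{|\pi|=k}|\dens(\pi,\mu)-\dens(\pi,\nu)|.
\end{equation}
We identify $\sigma$ with $\mu_\sigma$ when convenient. A \emph{block} of a permutation is a set of points that are consecutive both in position and in value.

\subsection{Permutations and signed trees}\label{ssec:trees}
A \emph{tree} means a rooted plane tree with a sign on each edge, such that the edges to consecutive children of a vertex have opposite signs. Its size is its number of vertices. A \emph{forest} is a finite, possibly empty, list of trees.

For a single vertex, set $\Perm(t)=1$. If the root of $t$ has subtrees $t_1,\dots,t_k$ and edge signs $\varepsilon_1,\dots,\varepsilon_k$, define $\Perm(t)$ by \eqref{eq:dec} with $\beta_i=\Perm(t_i)$. This is the classical rotation correspondence, applied to the binary decomposition tree.

\begin{lemm}\label{lem:encoding}
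The map $\Perm$ is a bijection from trees of size $n$ to $\Sep_n$. Vertices correspond to points, and the subtree rooted at a vertex corresponds to a block. The following operations are insertions:
\begin{enumerate}[label=(\alph*)]
\item giving a vertex a new first or last child, which is a leaf, and keeping all old signs;
\item replacing a subtree $t'$ by a new vertex whose only subtree is $t'$, with any sign on the edge between them.
\end{enumerate}
Adding a first child is an inflation.
\end{lemm}
\begin{proof}
A separable permutation of size at least $2$ is uniquely $\alpha\,\varepsilon\,\beta$ with $\alpha$ not $\varepsilon$-decomposable. Iterating on $\alpha$ gives \eqref{eq:dec}, hence the bijection and the claim on blocks. Operation (b) replaces a block $\beta$ by $1\,\varepsilon\,\beta$. Adding a last child replaces a block $\beta$ by $\beta\,\varepsilon\,1$. Adding a first child replaces the initial $1$ in \eqref{eq:dec} by $1\,\varepsilon\,1$.
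\end{proof}

\subsection{Schr\"oder numbers}
Let $s_n$, $w_n$ and $y_n$ count trees, forests and ordered pairs of forests of total size $n$. Thus $(s_n)_{n\ge1}=(1,2,6,22,\dots)$ and $s_{n+1}=2w_n$ for $n\ge1$. The series $W=\sum w_nz^n$ satisfies $W=1+z(2W-1)W$, so
\[
y_n=(w_n+w_{n+1})/2 .
\]
We also use the classical recurrence $(n+1)s_{n+1}=3(2n-1)s_n-(n-2)s_{n-1}$ for $n\ge2$. Set $\rho=3-2\sqrt2$. By singularity analysis \cite[Chapter VI]{FS}, each of the three sequences has an expansion $\gamma\rho^{-n}n^{-3/2}(1+\gamma'/n+O(n^{-2}))$ with $\gamma>0$. Each therefore satisfies, for $n\ge1$,
\begin{equation}\label{eq:asymp}
a_n\asymp\rho^{-n}n^{-3/2},\qquad \rho\,\frac{a_{n+1}}{a_n}=1-\frac3{2n}+O(n^{-2}).
\end{equation}

\begin{lemm}\label{lem:convex}
Let $\lambda_n=s_{n+1}/s_n$. The sequences $\lambda_n$, $(n+1)\lambda_n/n$ and $w_{n+1}/w_n$ are nondecreasing. Moreover,
\[
\frac{w_{n+1}}{w_n}\le\frac{y_{n+1}}{y_n}\le\frac{w_{n+2}}{w_{n+1}}=\lambda_{n+2}\qquad(n\ge0).
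\]
\end{lemm}
\begin{proof}
For $n\ge2$ and $\lambda=\lambda_{n-1}$, the recurrence gives
\[
\lambda_n=6-\frac1\lambda-\frac{9-3/\lambda}{n+1},\qquad
\frac{n+1}n\,\lambda_n=6-\frac1\lambda-\frac{3-2/\lambda}{n}.
\]
Both right-hand sides are nondecreasing in $n\ge2$ and in $\lambda\ge2$. Since $\lambda_1=2$ and $\lambda_2=3$, the first two claims follow by induction. Next, $w_1/w_0=1$ and $w_{n+1}/w_n=\lambda_{n+1}$ for $n\ge1$. Finally, $y_{n+1}/y_n$ is the mediant of two consecutive such ratios.
\end{proof}

\subsection{The Brownian separable permuton}
We use Maazoun's construction \cite[Theorem 1.3 and Section 2]{Maa}. Let $\exc$ be a normalized Brownian excursion. Its inner local minima have distinct heights. We give them independent signs, each equal to $\oplus$ with probability $p$. For a.e.\ $u<v$, the minimum of $\exc$ on $[u,v]$ is attained at a unique point $m(u,v)$, which lies in $(u,v)$. Set $u\prec v$ if this point has sign $\oplus$, and $v\prec u$ otherwise. The map $\phi(u)=\Leb\{v:v\prec u\}$ preserves Lebesgue measure, and $\muBr_p$ is the image of $\Leb$ under $u\mapsto(u,\phi(u))$. For a.e.\ pair $(u,v)$, we have $u\prec v$ if and only if $\phi(u)<\phi(v)$.

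Let $\mathcal K$ be the compact set of limits of sequences of separable permutations with sizes tending to infinity.

\begin{lemm}\label{lem:support}
Every ball centred in $\mathcal K$ contains $\muBr_{1/2}$ with positive probability.
\end{lemm}
\begin{proof}
Write $\pi\in\Sep_k$ using $k-1$ binary sums and skew sums. The nodes of the resulting binary tree correspond to the gaps $1,\dots,k-1$ between its leaves. Give them distinct heights in $(0,1)$ that increase away from the root. Let $g$ be the piecewise linear function that equals $1$ outside the $k^{-3}$-neighbourhoods of the points $i/k$, vanishes at $0$ and $1$, and takes the height of node $i$ at $i/k$.

The excursion is the norm of a three-dimensional Brownian bridge, so it is arbitrarily close to $g$ with positive probability. Given this, with positive probability its minimum near each $i/k$, $0<i<k$, has the sign of node $i$. Then, outside the neighbourhoods, $\prec$ orders the intervals $((i-1)/k,i/k)$ as $\pi$ does. Hence $\phi(u)=\pi(\lceil ku\rceil)/k+O(1/k)$ outside a set of measure $O(k^{-2})$. So $d(\muBr_{1/2},\pi)=o(1)$ on this event as $k\to\infty$, uniformly in $\pi$.
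\end{proof}

\section{Construction and convergence}\label{sec:construction}

\subsection{The general strategy}
A \emph{growth rule} for a family of objects is a Markov kernel that maps the uniform law in each size to the uniform law in the next size. We build rules for trees, forests and pairs of forests by induction on the size. Each rule cuts the object in two and decides which part to grow.

Without operation (b) of Lemma~\ref{lem:encoding}, the marginals would force these decisions. With it, we gain one free parameter $r$. We show that for $r=1/(2n)$, each subtree is chosen with probability nearly proportional to its size. Pattern densities are then martingales up to summable errors.

\subsection{The growth rules}\label{ssec:rules}
\begin{lemm}\label{lem:split}
Let $q$ and $q'$ be probability laws on $\{a_0,\dots,a_1\}$ and $\{a_0,\dots,a_1+1\}$, and let $r\in[0,1)$. For $a_0\le a\le a_1$, set
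\begin{equation}\label{eq:gh}
g(a)=\sum_{i\le a}\big((1-r)q(i)-q'(i)\big),\qquad h(a)=(1-r)q(a)-g(a),
\end{equation}
and let $g$ and $h$ vanish elsewhere. Then
\begin{gather}
q'(a)=h(a)+g(a-1)+r\mathbf 1[a=a_1+1]\qquad(a_0\le a\le a_1+1),\label{eq:balance}\\
h(a)=r\sum_{i<a}q(i)+\sum_{i\ge a}\big(q(i)-q'(i+1)\big)\qquad(a_0\le a\le a_1).\label{eq:h}
\end{gather}
In particular, $g,h\ge0$ if $q'(a)\le(1-r)q(a)$ and $q'(a+1)\le q(a)$ for $a_0\le a\le a_1$.
\end{lemm}
\begin{proof}
Both identities follow from \eqref{eq:gh} and the fact that $q$ and $q'$ have mass one.
\end{proof}

We use the lemma in the following way. Consider a random pair whose first part has size $a$ with law $q$, and whose parts are independent and uniform given $a$. Grow the first part with probability $g(a)/q(a)$ and the second with probability $h(a)/q(a)$. With the remaining probability $r$, produce a uniform pair of the next size with $a=a_1+1$. By \eqref{eq:balance}, the new value of $a$ has law $q'$, and given this value the two parts are again independent and uniform. Below, $q=q_n$ and $q'=q_{n+1}$.

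\smallskip\noindent\emph{Forests.}
The empty forest grows into a single vertex. A forest of size $n\ge1$ is cut into its first tree, of size $a$, and the remaining forest. We take
\[
q_n(a)=s_aw_{n-a}/w_n\quad(1\le a\le n),\qquad r=0.
\]
The hypotheses of Lemma~\ref{lem:split} read $w_{n-a+1}/w_{n-a}\le w_{n+1}/w_n$ and $\lambda_a\le\lambda_{n+1}$. They hold by Lemma~\ref{lem:convex}. This rule either grows one tree or adds a single vertex at the end of the list.

\smallskip\noindent\emph{Pairs of forests.}
The two parts are the two forests, and
\[
q_n(a)=w_aw_{n-a}/y_n\quad(0\le a\le n),\qquad r=0.
\]
The hypotheses read $w_{b+1}/w_b\le y_{n+1}/y_n$ for $b\le n$, which holds by Lemma~\ref{lem:convex}.

\smallskip\noindent\emph{Trees.}
A single vertex receives a child, with a uniform sign. For a tree $t$ of size $n\ge2$, mark one subtree of the root, chosen with probability proportional to its size. The first part is the marked subtree, of size $j$. The second is its \emph{context}, of size $m=n-j$. It consists of the root, the sign of the marked edge, and the two forests on either side of the marked subtree, both listed outwards. There are $x_m=2y_{m-1}$ contexts of size $m$. A context grows by the rule for pairs of forests, keeping its sign. We take
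\begin{equation}\label{eq:q}
q_n(j)=\frac{j\,s_j\,x_{n-j}}{(n-1)s_n}\quad(1\le j\le n-1),\qquad r=\frac1{2n}.
\end{equation}
With probability $r$, we put a new root above $t$, with a uniform sign. If $t$ is uniform, this gives a uniform marked tree with $j=n$, as required. The hypotheses of Lemma~\ref{lem:split} hold because, by Lemma~\ref{lem:convex},
\begin{align*}
\frac{q_{n+1}(j)}{q_n(j)}&=\frac{x_{m+1}}{x_m}\cdot\frac{n-1}{n\lambda_n}\le\frac{\lambda_{m+1}}{\lambda_n}\cdot\frac{n-1}n\le1-r,\\
\frac{q_{n+1}(j+1)}{q_n(j)}&=\frac{(j+1)\lambda_j}{j}\cdot\frac{n-1}{n\lambda_n}\le\frac{\lambda_{n-1}}{\lambda_n}\le1 .
\end{align*}
The output has the law of a uniform tree of size $n+1$ with a size-biased marked subtree. We then forget the mark.

\smallskip
The tree rule in size $n$ calls itself only in smaller sizes, so all the rules are well defined. Every step performs one operation of Lemma~\ref{lem:encoding}. Applying $\Perm$, we get the chain $(\sigma_n)$, and the first sentence of Theorem~\ref{thm:main} is proved.

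\subsection{The growth is nearly proportional}
A step of any of the three rules \emph{enters} at most one of the top-level trees $t_1,\dots,t_k$ of the object, meaning that it applies the tree rule to it. For a tree, these are the subtrees of the root. The probability $p_i$ of entering $t_i$ depends only on the sizes $\ell_1,\dots,\ell_k$. For an object of size $n$, set
\[
\Delta=\sum_i|p_i-\ell_i/n|,
\]
with $\Delta=0$ for empty objects.

\begin{lemm}\label{lem:forest}
For a uniform forest or pair of forests of size $n\ge1$, we have $\E\Delta\le Cn^{-1/2}$.
\end{lemm}
\begin{proof}
Put $b=n-a$. In both cases, \eqref{eq:asymp} gives $q_n(a)\asymp(\min(a,b)+1)^{-3/2}$. It also gives
\[
q_n(a)-q_{n+1}(a)\le C\,q_n(a)\,\frac{a+1}{n^2}\qquad(a\le n/2),
\]
so $g(a)\le C\sqrt{a+1}/n^2$ for $a\le n/2$. Symmetrically, \eqref{eq:h} gives $h(a)\le C\sqrt{b+1}/n^2$ for $b\le n/2$. Since $|g-\frac anq_n|=|h-\frac bnq_n|$, we obtain
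\[
\sum_a\big|g(a)-\tfrac anq_n(a)\big|\le Cn^{-1/2}.
\]
Let $F_n$ be the value of $\E\Delta$ for forests. The triangle inequality yields
\[
F_n\le Cn^{-1/2}+\sum_aq_n(a)\,\frac bn\,F_b .
\]
Thus $\sqrt nF_n\le C+(1-q_n(n))\max_{b<n}\sqrt b\,F_b$. As $q_n(n)=s_n/w_n\ge c$, the sequence $\sqrt nF_n$ is bounded. For pairs, the same inequality gives $\E\Delta\le Cn^{-1/2}+\sum_aq_n(a)(\frac anF_a+\frac bnF_b)\le Cn^{-1/2}$.
\end{proof}

For the tree rule, write $m=n-j$. By \eqref{eq:asymp},
\begin{equation}\label{eq:qsize}
q_n(j)\asymp(n/j)^{1/2}m^{-3/2}.
\end{equation}
The next lemma is where the value of $r$ matters. Its proof uses only \eqref{eq:q} and the estimates \eqref{eq:asymp} for $(s_n)$ and $(x_m)$.

\begin{lemm}\label{lem:key}
For the tree rule, $e(j):=g(j)-\frac jnq_n(j)$ satisfies
\[
|e(j)|\le C\big(n^{-2}+n^{-1}m^{-3/2}\big).
\]
In particular, $\sum_j|e(j)|\le C/n$.
\end{lemm}
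\begin{proof}
Set $e(0)=0$. From \eqref{eq:gh} and \eqref{eq:q},
\[
\frac{e(j)-e(j-1)}{q_n(j)}=\frac mn-r-\frac{x_{m+1}}{n\,x_m}\left[\frac{(n-1)s_n}{s_{n+1}}-\frac{(j-1)^2s_{j-1}}{j\,s_j}\right],
\]
where the last fraction is $0$ for $j=1$. By \eqref{eq:asymp}, the two fractions in the bracket are $\rho(n+\frac12+O(1/n))$ and $\rho(j-\frac12+O(1/j))$. So the bracket equals $\rho(m+1+O(1/j))$, and its product with $x_{m+1}/x_m$ is $m-\frac12+O(1/j+1/m)$. Since $r=1/(2n)$, the main terms cancel. With \eqref{eq:qsize},
\[
|e(j)-e(j-1)|\le\frac Cn\Big(\frac1j+\frac1m\Big)q_n(j)\le C\big(j^{-3/2}n^{-2}+m^{-5/2}n^{-1}\big).
\]
Summing over $j$ proves the lemma.
\end{proof}

\begin{coro}\label{cor:delta}
For a uniform tree of size $n\ge2$, we have $\E\Delta\le Cn^{-1}\log n$.
\end{coro}
\begin{proof}
Condition on the mark. The marked subtree is entered with probability $g(j)/q_n(j)$. The other subtrees have total size $m-1$, and the context is grown with probability $h(j)/q_n(j)$, where
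\begin{equation}\label{eq:hprop}
h(j)=\frac{m-1/2}{n}\,q_n(j)-e(j).
\end{equation}
By the triangle inequality and Lemma~\ref{lem:forest},
\[
\E\Delta\le2\sum_j|e(j)|+\frac1{2n}+C\sum_jq_n(j)\,\frac{m^{1/2}}n .
\]
We conclude with Lemma~\ref{lem:key} and \eqref{eq:qsize}.
\end{proof}

\subsection{The convergence argument}
We state a criterion that also covers Section~\ref{sec:classes}.

\begin{prop}\label{prop:criterion}
Let $(\sigma_n)$ be a Markov chain of permutations with $|\sigma_n|=n$. Suppose that each step can be coupled with a point $V_n$ of $\sigma_n$, uniform given the past, in the following way. The step replaces a block of size $B_n$ containing $V_n$ by a block of size $B_n+1$, through $D_n$ deletions and $D_n+1$ insertions, and
\[
\E[(D_n+1)B_n]\le C\sqrt n\log(n+1).
\]
Then $\sigma_n$ converges a.s.\ to a permuton $\mu$, and \eqref{eq:rate} holds.
\end{prop}
\begin{proof}
Fix $\pi$ of size $k\ge2$, and let $n\ge k$. Put $t_n=t(\pi,\sigma_n)$. Let $Y_n$ be the proportion of the $k$-subsets containing $V_n$ that form $\pi$. Then $Y_n\in[0,1]$, and its conditional mean given the past is $t_n$.

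Let $N$ count the occurrences of $\pi$ in $\sigma_n$ that meet the block exactly in $V_n$. During the step, the occurrences avoiding the block are unchanged. The number of those meeting it in exactly one point increases by $N$. Those meeting it in two or more points are unchanged, unless they use a deleted or inserted point. Also, $N$ differs from $\binom{n-1}{k-1}Y_n$ by at most $B_n\binom{n-1}{k-2}$. So the number of occurrences increases by
\[
\binom{n-1}{k-1}Y_n+O\left((D_n+1)B_n\binom{n-1}{k-2}\right).
\]
Dividing by $\binom{n+1}k$, we get, with an absolute implied constant,
\[
t_{n+1}-t_n=\frac k{n+1}(Y_n-t_n)+O\Big(\frac{k^2(D_n+1)B_n}{n^2}\Big).
\]
The first terms are martingale differences with summable variances. The second terms have summable expected absolute values. Hence $t_n$ converges a.s., and $\E|t_n-\lim t_n|\le Ck^2n^{-1/2}\log(n+1)$. Summing over patterns in \eqref{eq:d} gives \eqref{eq:rate}.
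\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Here $D_n=0$. We couple a step on a tree of size $n$ with a uniform vertex $V$, recursively. With probability $\min(p_i,\ell_i/n)$, the step enters $t_i$ and $V$ lies in $t_i$, and we continue the coupling inside $t_i$. Otherwise we say that the coupling \emph{fails}, and take the whole tree as the block. Failure has probability at most $\Delta+1/n$.

Let $b_n=\E B_n$, so that $b_1=1$. Given their sizes, the subtrees of a uniform tree are uniform. By Corollary~\ref{cor:delta},
\begin{equation}\label{eq:rec}
b_n\le C\log(n+1)+\sum_jq_n(j)\,b_j\qquad(n\ge2).
\end{equation}
By \eqref{eq:qsize},
\[
\sum_jq_n(j)(\sqrt n-\sqrt j)\ge\frac c{\sqrt n}\sum_{m=1}^{n-1}m^{-1/2}\ge c .
\]
Induction in \eqref{eq:rec} now gives $b_n\le A\sqrt n\log(n+1)$ for a large enough constant $A$. So Proposition~\ref{prop:criterion} applies. The law of the limit is identified by the convergence in distribution proved in \cite{BBFGP}.
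\end{proof}

\section{The Doob--Martin topology and inflations}\label{sec:further}

\subsection{The Doob--Martin topology}
We define the chain of Theorem~\ref{thm:martin} backwards in time. To go from size $n+1$ to size $n$, we delete a point using the reversed kernel of $(\sigma_n)$. If $n\in\mathcal N$, we then apply a \emph{refresh}, which is a kernel on $\Sep_n$ preserving the uniform law. These backward kernels define a Markov chain satisfying (i) and (ii). We use two kinds of refresh. Hard refreshes make atypical permutations typical, and soft refreshes make the conditional laws continuous.

\subsubsection{Cells}
\begin{lemm}\label{lem:cells}
For each $\delta>0$, there is a finite partition of the space of permutons into cells such that:
\begin{enumerate}[label=(\roman*)]
\item two points of the same cell that are within $\delta$ of $\mathcal K$ are at distance at most $5\delta$;
\item for some $\kappa>0$ and all large $n$, each cell contains at least $\kappa s_n$ elements of $\Sep_n$;
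\item $\sum_i\P(\sigma_{n_i}\text{ and }\sigma_{n_{i+1}}\text{ lie in different cells})<\infty$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $z_1,\dots,z_L$ be a maximal $\delta$-separated subset of $\mathcal K$. Let $\xi_1,\dots,\xi_L$ be independent and uniform in $[0,\delta/4]$. Put $\nu$ in the cell of the least $l$ that minimizes $d(\nu,z_l)+\xi_l$. A point within $\delta$ of $\mathcal K$ is within $9\delta/4$ of the centre of its cell, which gives (i). The $l$-th cell contains the open ball of radius $\delta/4$ around $z_l$, so (ii) follows from Lemma~\ref{lem:support} and Theorem~\ref{thm:main}.

If $\nu$ and $\nu'$ lie in different cells $l$ and $l'$, then $\xi_l-\xi_{l'}$ lies in an interval of length at most $2d(\nu,\nu')$ determined by $\nu,\nu',l,l'$. So $\nu$ and $\nu'$ are separated with probability at most $8L^2d(\nu,\nu')/\delta$. By \eqref{eq:rate} and the assumption on $\mathcal N$, the sum in (iii) has finite mean over $\xi$. We fix a value of $\xi$ for which it is finite.
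\end{proof}

\subsubsection{The refreshes}
Set $\delta_1=1$. Given $\delta_j$, choose a finite continuous partition of unity $(\psi^j_a)_a$ on the space of permutons, whose supports have diameter at most $\delta_j$. Then choose $\delta_{j+1}\le\delta_j/2$ such that
\begin{equation}\label{eq:modulus}
d(\nu,\nu')\le14\delta_{j+1}\quad\Longrightarrow\quad\sum_a|\psi^j_a(\nu)-\psi^j_a(\nu')|\le2^{-j}.
\end{equation}
Let $\mathcal A_j$ and $\kappa_j$ be given by Lemma~\ref{lem:cells} with $\delta=\delta_{j+1}$. Choose $N_1<N_2<\cdots$ in $\mathcal N$ so large that:
\begin{enumerate}[label=(\alph*)]
\item for $n\ge N_j$, every element of $\Sep_n$ is within $\delta_{j+1}$ of $\mathcal K$, and every cell of $\mathcal A_j$ contains at least $\kappa_js_n$ of them;
\item for $\mathcal A_j$, the terms of Lemma~\ref{lem:cells}(iii) with $n_i\ge N_j$ have sum at most $2^{-j}\kappa_j$;
\item if $N_j\le n_i<n\le n_{i+1}$, every permutation of size $n$ is within $\delta_{j+1}$ of each of its patterns of size $n_i$.
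\end{enumerate}
Condition (c) can be met because $n_{i+1}/n_i\to1$, and deleting a proportion $\eta$ of the points changes $t(\pi,\cdot)$ by at most $|\pi|\eta$.

At a size $n\in\mathcal N$ with $N_j<n<N_{j+1}$, the \emph{hard refresh} resamples the permutation uniformly among the elements of $\Sep_n$ in its cell of $\mathcal A_j$. At size $N_j$, the \emph{soft refresh} of $y$ draws an index $a$ with probability $\psi^j_a(y)$, and then draws $y'\in\Sep_{N_j}$ with probability proportional to $\psi^j_a(y')$. Below $N_1$ we do nothing. These kernels are symmetric, so they preserve the uniform law.

\begin{lemm}\label{lem:stay}
Let $Z_j$ be the permutation of size $N_j$ just before the soft refresh. For every $n>N_j$ and every $y\in\Sep_n$,
\[
\P\big(d(Z_j,y)\le14\delta_{j+1}\,\big|\,X_n=y\big)\ge1-2^{1-j}.
\]
\end{lemm}
\begin{proof}
First let $N_j<n\le N_{j+1}$. By (c), the chain moves by at most $\delta_{j+1}$ before the next refresh. If that refresh is at $N_j$, then $d(Z_j,y)\le\delta_{j+1}$. Otherwise, it makes the permutation uniform in a cell $A$ of $\mathcal A_j$.

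As long as the chain is found in $A$ at refresh times, it is uniform in $A$ after each hard refresh. By (a), the conditional probability of leaving $A$ between $n_{i+1}$ and $n_i$ is then at most $1/\kappa_j$ times the $i$-th term of Lemma~\ref{lem:cells}(iii). By (b), we have $Z_j\in A$ with probability at least $1-2^{-j}$. In that case, $d(Z_j,y)\le6\delta_{j+1}$.

For larger $n$, apply this bound to each interval $(N_i,N_{i+1}]$ with $i\ge j$ that the chain visits. The soft refresh at $N_i$ moves the chain by at most $\delta_i$. So the total displacement is at most $7\sum_{i>j}\delta_i\le14\delta_{j+1}$, except with probability at most $\sum_{i\ge j}2^{-i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:martin}]
It remains to prove (iii). Let $(y_r)$ be separable permutations with $|y_r|\to\infty$.

Suppose that $(y_r)$ converges to a permuton. Fix $m$, and take $j$ with $N_j\ge m$. Condition on $X_{|y_r|}=y_r$, with $|y_r|>N_j$. By Lemma~\ref{lem:stay} and \eqref{eq:modulus}, the law of the index drawn at $N_j$ is within $3\cdot2^{-j}$ of $(\psi^j_a(y_r))_a$ in total variation. The latter converges as $r\to\infty$. The law of $X_m$ is the image of the law of this index under a kernel that does not depend on $r$. Since $j$ is arbitrarily large, the conditional laws of $X_m$ form a Cauchy sequence.

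Conversely, suppose that all these conditional laws converge, and fix $j\ge3$. Given $X_{|y_r|}=y_r$ with $|y_r|>N_j$, the permutation $X_{N_j}$ is within $14\delta_{j+1}+\delta_j\le8\delta_j$ of $y_r$ with probability at least $3/4$. For large $r$ and $r'$, the two conditional laws of $X_{N_j}$ are within $1/4$ in total variation. So the balls of radius $8\delta_j$ around $y_r$ and $y_{r'}$ meet. Hence $(y_r)$ is Cauchy for $d$, and converges.
\end{proof}

\subsection{Inflations}
\begin{proof}[Proof of Theorem~\ref{thm:inflation}(i)]
We change the tree rule of Section~\ref{ssec:rules} in sizes $n\ge2$. List the subtrees of the root from right to left, apply the forest rule, and keep the sign of the rightmost edge. The forest rule now calls this new tree rule. By induction, both are growth rules. Every step adds a first child to some vertex, which is an inflation by Lemma~\ref{lem:encoding}.
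\end{proof}

For part (ii), call a closed interval $J$ of positive length a \emph{block} of a permuton $\mu$ if $\mu(J\times J')=|J|$ for some interval $J'$ of the same length. If $\mu_n\to\mu$, any limit of positive length of blocks of $\mu_n$ is a block of $\mu$, because all marginals are uniform. Two intervals \emph{cross} if their interiors meet and neither contains the other. A \emph{split} is a triple $x<y<z$ such that $[x,y]$, $[y,z]$ and $[x,z]$ are blocks. A split $(x',y',z')$ is \emph{above} $(x,y,z)$ if $[x',z']\supseteq[x,z]$. Theorem~\ref{thm:inflation}(ii) follows at once from the next two lemmas.

\begin{lemm}
Let $\mu$ be the limit of an inflation sequence, and suppose that no two blocks of $\mu$ cross. Then each split of $\mu$ has only finitely many splits above it.
\end{lemm}
\begin{proof}
The history of the inflations is an increasing sequence of binary trees, whose leaves at time $n$ are the points of the $n$-th permutation. At time $n$, the rescaled positions of the leaves below the two children of an internal node form a split of the $n$-th permuton.

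Fix a split $(x,y,z)$ of $\mu$, and points $a\in(x,y)$ and $b\in(y,z)$. Let $v_n$ be the last common ancestor of the leaves $\lceil na\rceil$ and $\lceil nb\rceil$ at time $n$. Any limit point $(x',y',z')$ of the splits of the $v_n$ satisfies $x'\le a\le y'\le b\le z'$.

If $y'<y$, the block $[y',z']$ crosses $[x,y]$. The case $y'>y$ is symmetric, so $y'=y$. The block $[x',z']$ crosses neither $[x,y]$ nor $[y,z]$, so it contains both. If $x'<x$, then $[x',y]$ crosses $[x,z]$. So $x'=x$, and likewise $z'=z$. Thus the split of $v_n$ converges to $(x,y,z)$.

One inflation moves the split of a given node by $O(1/n)$. For large $n$, the node $v_n$ therefore still separates $a$ from $b$ at time $n+1$, so $v_{n+1}=v_n$. Hence each split of $\mu$ is the limit of the splits of one fixed node. The splits above it correspond to distinct ancestors of that node, and there are finitely many of those.
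\end{proof}

\begin{lemm}
Almost surely, no two blocks of $\muBr_p$ cross, and some split of $\muBr_p$ has infinitely many splits above it.
\end{lemm}
\begin{proof}
For a.e.\ $a<b<c$, the points $m(a,b)$ and $m(b,c)$ have different heights. Suppose that $m(a,b)$ is the lower one. The function $u\mapsto\min_{[u,c]}\exc$ is continuous and not constant on $(a,b)$, and it is locally constant at a.e.\ $u$. A continuous function on an interval with finitely many values on a dense set is constant. So $m(u,c)$ takes infinitely many values, each on a set of $u\in(a,b)$ of positive measure. Their signs are independent given $\exc$. By Fubini's theorem, the following holds a.s., for a.e.\ such triple:
\begin{equation}\label{eq:both}
\begin{gathered}
\text{each of $\phi(u)<\phi(c)$ and $\phi(u)>\phi(c)$}\\
\text{holds on a subset of $(a,b)$ of positive measure.}
\end{gathered}
\end{equation}
If $m(b,c)$ is the lower one, the same holds for $\phi(a)$ and $u\in(b,c)$.

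Let $J$ be a block, with companion interval $J'$. Up to null sets, $J=\phi^{-1}(J')$. So for a.e.\ $c\notin J$, the values $\phi(u)$ for a.e.\ $u\in J$ lie on the same side of $\phi(c)$. If blocks $J_1$ and $J_2$ crossed, with $J_1$ on the left, we could choose generic points $a\in J_1\setminus J_2$, $b\in J_1\cap J_2$ and $c\in J_2\setminus J_1$. This contradicts \eqref{eq:both} or its mirror image.

For an inner local minimum $m$, let $x_m<m<z_m$ be the nearest points at the same height. Let $J$ be one of $[x_m,m]$, $[m,z_m]$ and $[x_m,z_m]$. Almost every point outside $J$ compares in the same way, for $\prec$, with almost all points of $J$. By the definition of $\phi$, the interval $J$ is a block. So $(x_m,m,z_m)$ is a split. Finally, take a generic triple $a<b<c$ with $m(a,b)$ lower than $m(b,c)$, which holds when $a$ is close to $0$. The infinitely many minima $m(u,c)$ found above all give splits above that of $m(b,c)$.
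\end{proof}

\section{Substitution-closed classes}\label{sec:classes}
We now prove Theorem~\ref{thm:classes}. In this section, $s_n$ counts the permutations of size $n$ in $\mathcal C$, and constants depend on $\mathcal C$.

\subsection{The encoding}
By the substitution decomposition \cite{AA}, each permutation of $\mathcal C$ of size at least $2$ is uniquely a substitution $\gamma[\alpha,\beta_1,\dots,\beta_l]$ of one of three kinds. Either $\gamma=12$ and $\alpha$ is $\oplus$-indecomposable, or $\gamma=21$ and $\alpha$ is $\ominus$-indecomposable, or $\gamma$ is simple. The $\beta_i$ are arbitrary elements of $\mathcal C$.

Iterate on $\alpha$ until it has size one. This produces a list of $\beta$'s and a word in the $\gamma$'s, in which neither $12$ nor $21$ appears twice in a row. We call such a word a \emph{shape}, and each letter $\gamma$ contributes $|\gamma|-1$ \emph{slots} to it. Shapes counted by slots have generating series
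\[
\varphi(u)=\sum_k\varphi_ku^k=\Big(1-\frac{2u}{1+u}-\frac{S(u)}u\Big)^{-1}.
\]
Thus $\mathcal C$ is in bijection with plane trees in which each vertex with $k$ children carries a shape with $k$ slots. Vertices are points and subtrees are blocks, as before, and $T(z)=\sum s_nz^n$ solves $T=z\varphi(T)$.

The derivative of $u/\varphi(u)$ is $2/(1+u)^2-1-S'(u)$. By \eqref{eq:H1}, it vanishes at a unique $\tau\in(0,R)$. The function $u/\varphi(u)$ is positive on $(0,\tau]$, so by Pringsheim's theorem $\varphi$ has radius of convergence larger than $\tau$. As $\varphi_0=1$ and $\varphi_1=2$, the equation is aperiodic. By \cite[Theorem VI.6]{FS}, $T$ has a unique dominant singularity $\rho$, of square-root type, and $T(\rho)=\tau$.

A \emph{context} is a root with a shape, one empty slot, and trees in the other slots. Contexts of size $m$ are counted by $x_m=[z^m]\,z\varphi'(T(z))>0$. Singularity analysis gives \eqref{eq:asymp} for both $(s_n)$ and $(x_m)$.

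\subsection{The tree rule}
Define $q_n$, $r$, $g$ and $h$ by \eqref{eq:q} and \eqref{eq:gh}. Then \eqref{eq:qsize}, \eqref{eq:hprop} and Lemma~\ref{lem:key} still hold. We check that $g,h\ge0$ for all $n$ beyond some $n_0$.

For $j\le n/2$, we have $q_{n+1}(j)/q_n(j)\le1-1/n+O(n^{-2})\le1-r$, so $g(j)\ge0$. For $j>n/2$, the term $\frac jnq_n(j)\asymp m^{-3/2}$ dominates $|e(j)|$, so again $g(j)\ge0$.

By \eqref{eq:hprop}, $h(j)\ge cm^{-1/2}/n-|e(j)|$. This is nonnegative when $m$ is at least a constant $m_0$ and $n$ is large. For $m<m_0$, use \eqref{eq:h}. Its first term is at least $c/n$. Its second term is $O(n^{-2})$, since $q_{n+1}(i+1)/q_n(i)=1+O(n^{-2})$ for $n-i<m_0$.

For $n\ge n_0$, we use the tree rule of Section~\ref{ssec:rules}, with the context rule given next. For $n<n_0$, we replace the tree by an independent uniform tree of size $n+1$.

\subsection{The context rule}
A context of size $1$ is replaced by a uniform context of size $2$. Consider a context of size $m\ge2$, whose trees have sizes $\ell=(\ell_1,\dots,\ell_k)$. We propose to apply the tree rule to its $i$-th tree, chosen with probability
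\[
\omega_i(\ell)=\ell_i^2\Big/\sum_j\ell_j^2 .
\]
If the input is uniform, the proposal has a density $J$ with respect to the uniform law on contexts of size $m+1$. At a context whose tree sizes $\ell$ sum to $m$,
\[
J(\ell)=\sum_i\omega_i(\ell-\mathbf e_i)\,\theta_i,\qquad
\theta_i=\frac{s_{\ell_i-1}}{s_{\ell_i}}\cdot\frac{x_{m+1}}{x_m},
\]
where $\mathbf e_i$ is the $i$-th unit vector and $s_0=0$. We accept the proposal with probability $\min(1,1/J)$, which depends only on the sizes. If we reject it, we draw a new context from the law with density proportional to $(1-J)_+$. The output is uniform, and rejection has probability $\E(1-J)_+$, the mean being over uniform contexts of size $m+1$.

\begin{lemm}\label{lem:context}
For a uniform context of size $m\ge2$, rejection has probability $O(m^{-3/2})$. If $p_i$ is the probability of entering the $i$-th tree, then $\E\sum_i|p_i-\ell_i/(m-1)|=O(m^{-1/2})$.
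\end{lemm}
\begin{proof}
Consider a context of size $m+1$ with $k$ trees. Put
\[
\Sigma=\sum_i\ell_i^2,\qquad L=\max_i\ell_i\ge m/k,\qquad Q=\sum_{i\ne j}\ell_i\ell_j .
\]
By \eqref{eq:asymp}, $\theta_i=1+O\big((m-\ell_i+1)/(m\ell_i)\big)$. Moreover,
\[
0\le\omega_i(\ell)-\omega_i(\ell-\mathbf e_i)=\frac{(\Sigma-\ell_i^2)(2\ell_i-1)}{\Sigma(\Sigma-2\ell_i+1)}\le\frac{8L\,\ell_i(m-\ell_i)}{\Sigma^2}.
\]
Summing over $i$ and using $\Sigma\ge L^2$, we obtain
\[
|J-1|\le C(Q+m)/L^3\le Ck^3(Q+m)/m^3 .
\]
The sums of $k^3Q$ and of $k^3m$ over contexts of size $m+1$ are the coefficients of $z^m$ in $\Psi_1(T)(zT')^2$ and $\Psi_2(T)\,zT'$. Here $\Psi_1$ and $\Psi_2$ have nonnegative coefficients bounded by polynomial multiples of shifts of $(\varphi_k)$, so they converge at $\tau$. The coefficients of $zT'$ and $(zT')^2$ are $O(\rho^{-m})$. Both sums are therefore $O(\rho^{-m})$. Dividing by $x_{m+1}$ gives
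\begin{equation}\label{eq:moment}
\E[k^3(Q+m)]=O(m^{3/2}),
\end{equation}
and the first claim follows.

For the second claim, still with $\sum\ell_i=m$, the largest tree has $\omega_i\ge L/m$. Hence
\[
\sum_i|\omega_i-\ell_i/m|\le2(m-L)/m\le2kQ/m^2 .
\]
Its mean is $O(m^{-1/2})$ by \eqref{eq:moment}. Shift $m$ by one and add the rejection probability.
\end{proof}

\subsection{The convergence argument}
\begin{proof}[Proof of Theorem~\ref{thm:classes}]
The marginals are uniform by induction. With Lemma~\ref{lem:context} in place of Lemma~\ref{lem:forest}, the proof of Corollary~\ref{cor:delta} is unchanged.

A step ends in one of three ways. It adds a new root above a subtree, and then $D_n=0$. Or it resamples a context of size $m$, keeping the marked subtree, and then $D_n=m$. Or it resamples a tree of size less than $n_0$, and then $D_n$ is that size. For $n\ge n_0$, the contribution to $\E D_n$ of steps that enter no subtree of the root is at most
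\begin{equation}\label{eq:rootcost}
C\sum_jh(j)\,m\cdot m^{-3/2}\le Cn^{-1}\log n,
\end{equation}
by Lemma~\ref{lem:context}, \eqref{eq:hprop}, \eqref{eq:qsize} and Lemma~\ref{lem:key}.

We show by induction that $\E D_n\le A(2-n^{-1/4})$ for a large constant $A\ge n_0$. This is clear for $n<n_0$. Enlarging $n_0$ if needed, a step in size $n\ge n_0$ enters a subtree of size at most $n/2$ with probability at least $\sum_{n/4\le j\le n/2}g(j)\ge cn^{-1/2}$. Therefore
\[
\E D_n\le Cn^{-1}\log n+A(2-n^{-1/4})-cAn^{-3/4},
\]
which closes the induction if $A$ is large. Thus $\sup_n\E D_n<\infty$.

Finally, couple each step with a uniform vertex as in the proof of Theorem~\ref{thm:main}. Given that the step enters a subtree, and whether or not the coupling fails at the root, $D_n$ has mean at most $2A$. With \eqref{eq:rootcost} and Corollary~\ref{cor:delta}, this gives
\[
\E[D_n+1;\ \text{failure at the root}]\le Cn^{-1}\log(n+1).
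\]
So $b_n=\E[(D_n+1)B_n]$ satisfies \eqref{eq:rec}, and $b_n\le C\sqrt n\log(n+1)$. Proposition~\ref{prop:criterion} gives a.s.\ convergence and \eqref{eq:rate}. The limit has the law of $\muBr_p$ by \cite[Theorem 1.10]{BBFGMP}.
\end{proof}

\end{document}
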